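\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\A{{\mathcal A}}
\newcommand\M{{\mathcal M}}
\newcommand\Goal{\mathsf{Goal}}
\newcommand\Fire{\mathsf{Fire}}
\newcommand\Out{\mathsf{Out}}
\newcommand\Safe{\mathsf{Safe}}
\newcommand\Th{\mathsf{Th}}
\newcommand\rk{\mathsf{rk}}
\newcommand\sel{\mathsf{sel}}

\title{O-Minimal Hybrid Reachability Games, Edge by Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouyer, Brihaye and Chevalier proved that, over an o-minimal structure
with a decidable theory, the winning states and a memoryless winning
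strategy of a hybrid reachability game with strong resets can be
computed, under perfect as well as partial observation of the dynamics.
In this paper, we give a short proof of their theorem which builds no
abstraction of the state space. We list the edges of the game greedily,
adding an edge when, after taking it, the controller has won or can force
the next edge to be in the list. The final list determines the winning
states, and the controller wins by moving towards its beginning. One
argument covers both observation frameworks, and o-minimality is used
only to pick a delay in a nonempty definable set.
\end{abstract}

\section{Introduction}

\paragraph{O-minimal hybrid games.}
In a hybrid reachability game, a controller tries to drive a system with
continuous dynamics to a goal location. It announces a delay and an
action. The environment may preempt it with an action of its own, and
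resolves all nondeterminism. In o-minimal hybrid systems~\cite{LPS00},
all data are definable in an o-minimal structure and resets are
\emph{strong}: the possible values after an edge do not depend on the
value before it. The main theorem of Bouyer, Brihaye and
Chevalier~\cite{BBC10}, which extends~\cite{BBC06}, solves reachability
games on these systems when the theory of the structure is decidable. It
holds whether or not the controller is told which trajectory is being
followed.

\paragraph{Finite abstractions.}
The proof in~\cite{BBC10} iterates a controllable predecessor operator on
sets of states, and most of the work goes into termination. Trajectories
are encoded by words: suffixes for perfect observation, superwords for
partial observation. The induced partition of the state space is then
shown to be stable under the operator, definable, and finite. Finiteness
rests on the Uniform Finiteness Theorem~\cite{KPS86}.

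\paragraph{Contributions of this paper.}
We prove the whole theorem (Theorems~\ref{thm:synth}
and~\ref{thm:main}) without any of these steps. We compute with sets of
\emph{edges}, so termination is immediate. The proof consists of one
first-order formula, one proposition about runs, and a midpoint rule for
choosing delays. Its only external ingredient is the elementary fact that
o-minimal ordered groups are abelian and divisible. It also gives
explicit bounds. For a game with $n$ edges, the winning states and the
strategy are found with at most $n(n+1)/2$ calls to the decision
procedure, and the strategy wins in at most $n$ steps.

\paragraph{Related work.}
The following ideas come from earlier work.
\begin{enumerate}
\item That strong resets decouple the discrete steps from the continuous
  evolution goes back to~\cite{LPS00}. For one-player reachability,
  Casagrande et al.~\cite{CPM05,CPPM08} used constant resets to obtain
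  decidability without a finite bisimulation. Strong resets also underlie
  the solution of cost-optimal control in~\cite{BBC09}.
\item The closest work is that of Bouyer, Brihaye, Jurdzi\'nski, Lazi\'c
  and Rutkowski~\cite{BBJLR08}.\footnote{The descriptions
  of~\cite{BBC09,BBJLR08} are from memory and have not been rechecked
  against their texts.} They solve priced games with strong resets over
  structures with a decidable theory, so the observation that
  decidability does not need o-minimality is theirs. They define an
  equivalence of finite index on states, build a finite game from it, and
  transfer its solution back through optimality equations. A translation
  to finite graphs whose edges carry games appears in~\cite{JLR09}. These
  methods handle richer objectives than ours. For the theorem considered
  here, we show that the equivalence, the auxiliary game and the transfer
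  can all be omitted, also under partial observation.
\item Proving an attractor computation correct by means of a rank and a
  trap is classical~\cite{GTW02}, and is done on states in~\cite{BBC10}.
  The midpoint rule is a variant of the standard definable choice
  of~\cite[Chapter~6]{vdD98}, also used in~\cite{BBC10}. We prove both in
  the form we need.
\end{enumerate}

\paragraph{Plan of the paper.}
Section~\ref{sec:games} recalls the model. Section~\ref{sec:solve} solves
games with strong resets over any expansion of an ordered group.
Section~\ref{sec:omin} makes the strategy definable in the o-minimal case
and concludes the proof.

\section{Games over Dynamical Systems}\label{sec:games}

The model is that of~\cite{BBC10}. We fix an expansion
$\M=\langle M,+,0,1,<,\ldots\rangle$ of an ordered group, with $0<1$, and
put $M^+=\{\tau\in M\mid\tau\ge0\}$. \emph{Definable} means first-order
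definable in $\M$. Components that range over a finite set, such as
locations and actions, are handled with one formula for each value. In
algorithmic statements, the input is given by formulas in the language of
$\M$ and, as in~\cite{BBC10}, to \emph{compute} a set or a strategy is to
output formulas defining it.

\subsection{$\M$-Games with Strong Resets}

\begin{defi}
An \emph{$\M$-game with strong resets}
$\A=(\M,Q,\Goal,\Sigma,\delta,\gamma)$ consists of:
\begin{itemize}
\item a finite set $Q$ of locations, with a subset $\Goal$;
\item a finite set $\Sigma=\Sigma_c\uplus\Sigma_u$ of controllable and
  uncontrollable actions;
\item a definable map $\gamma_q:V_1\times V\to V_2$ for each $q\in Q$,
  where $V_1\subseteq M^{k_1}$ indexes the trajectories, $V\subseteq M$
  is time, and $V_2\subseteq M^{k_2}$;
\item a finite set $\delta$ of edges $e=(q_e,g_e,a_e,R_e,q'_e)$, where
  $q_e,q'_e\in Q$, $a_e\in\Sigma$, and the guard $g_e$ and the reset
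  $R_e$ are definable subsets of $V_2$.
\end{itemize}
\end{defi}

A \emph{state} is a pair $(q,y)\in Q\times V_2$. A \emph{configuration
over} $(q,y)$ is a tuple $c=(q,x,t,y)$ with $\gamma_q(x,t)=y$. It is a
\emph{goal configuration} if $q\in\Goal$. The \emph{target} $T_e$ of an
edge $e$ is the set of all configurations over the states in
$\{q'_e\}\times R_e$. That $e$ can be taken from $c=(q,x,t,y)$ after the
delay $\tau$ is expressed by
\[
\Fire_e(c,\tau)\ \equiv\ q=q_e\ \wedge\ \tau\ge0\ \wedge\ t+\tau\in V\
\wedge\ \gamma_q(x,t+\tau)\in g_e\ \wedge\ T_e\ne\emptyset .
\]
There is a \emph{step} $c\xrightarrow{\tau,a}d$ if some edge $e$
satisfies $a_e=a$, $\Fire_e(c,\tau)$ and $d\in T_e$. A \emph{run} is a
finite or infinite sequence
$c_0\xrightarrow{\tau_1,a_1}c_1\xrightarrow{\tau_2,a_2}\cdots$ of steps,
possibly reduced to $c_0$.

\subsection{Perfect and Partial Observation}

We write $c\sim c'$ when the controller cannot tell $c$ from $c'$. Under
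\emph{perfect observation} this means $c=c'$. Under \emph{partial
observation} it means that $c$ and $c'$ lie over the same state. We fix
either meaning for the rest of the paper. In both cases $\sim$ is a
definable equivalence relation, and every target $T_e$ is a union of
$\sim$-classes.

A \emph{move} is a pair $(\tau,a)\in M^+\times\Sigma_c$. It is
\emph{enabled} in $c$ if some step from $c$ is labelled $(\tau,a)$. It
\emph{allows} the steps labelled $(\tau,a)$, and those labelled
$(\tau',u)$ with $\tau'\le\tau$ and $u\in\Sigma_u$.

\begin{defi}
A \emph{strategy} $\lambda$ assigns to some finite runs a move enabled in
their last configuration. If two runs have the same labels and
$\sim$-equivalent configurations at each position, then $\lambda$ must be
undefined on both or take the same value on both. It is
\emph{memoryless} if it depends only on the $\sim$-class of the last
configuration.
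\end{defi}

A run is \emph{consistent} with $\lambda$ if, for each proper prefix
$\rho$ on which $\lambda$ is defined, $\lambda(\rho)$ allows the next
step. It is \emph{maximal} if it is infinite or $\lambda$ is undefined on
it. The strategy \emph{wins from} a state $s$ if every maximal consistent
run starting over $s$ contains a goal configuration. A state is
\emph{winning} if some strategy wins from it.

\begin{prob}[Control and synthesis]\label{prob}
Given a game and a definable state, decide whether the state is winning
and, if it is, compute a strategy that wins from it.
\end{prob}

\section{Solving an $\M$-Game with Strong Resets}\label{sec:solve}

We fix a game $\A$ with strong resets and put $n=|\delta|$. This section
does not assume o-minimality.

\subsection{Safe Moves}

The edges that may be taken when the move $m=(\tau,a)$ is played in $c$
form the set
\[
\Out(c,m)=\bigl\{e\in\delta\ \big|\ \bigl(a_e=a\wedge\Fire_e(c,\tau)\bigr)
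\ \vee\ \bigl(a_e\in\Sigma_u\wedge\exists\tau'\le\tau\
\Fire_e(c,\tau')\bigr)\bigr\}.
\]
Strong resets enter the proof through the following restatement of the
definitions:
\begin{equation}\label{eq:succ}
\text{the steps from $c$ allowed by $m$ lead exactly to the elements of }
\bigcup_{e\in\Out(c,m)}T_e .
\end{equation}

\begin{defi}
Let $E\subseteq\delta$. A move $m$ is \emph{$E$-safe} in $c$ if, for
every $c'\sim c$, it is enabled in $c'$ and $\Out(c',m)\subseteq E$. The
set $W(E)$ consists of the goal configurations and the configurations in
which some move is $E$-safe.
\end{defi}

Equivalent configurations have the same $E$-safe moves, so $W(E)$ is a
union of $\sim$-classes. It grows with $E$. Moreover, $(\tau,a)$ is
$E$-safe in $c$ exactly when the first-order formula
\[
\Safe_{E,a}(c,\tau)\ \equiv\ \forall c'\sim c\ \Bigl(
\bigvee_{e:\,a_e=a}\Fire_e(c',\tau)\ \wedge
\bigwedge_{e\in\delta\setminus E}e\notin\Out\bigl(c',(\tau,a)\bigr)\Bigr)
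\]
holds. Hence a formula for $W(E)$ can be written down directly from $\A$
and $E$: for a configuration $c$ with location $q$,
\begin{equation}\label{eq:W}
c\in W(E)\iff q\in\Goal\ \vee\bigvee_{a\in\Sigma_c}\exists\tau\
\Safe_{E,a}(c,\tau).
\end{equation}

\subsection{Listing the Edges}\label{sec:list}

The algorithm is the following.
\begin{quote}
Start with $E=\emptyset$. While some edge $e\notin E$ satisfies
$T_e\subseteq W(E)$, add one such edge to $E$.
\end{quote}
It stops after adding $k\le n$ edges $e_1,\ldots,e_k$, in this order. Put
$E_i=\{e_1,\ldots,e_i\}$ for $0\le i\le k$, and $W=W(E_k)$. By
construction,
\begin{align}
T_{e_j}&\subseteq W(E_{j-1}) &&\text{for }1\le j\le k,\label{eq:in}\\
T_e&\not\subseteq W &&\text{for }e\in\delta\setminus E_k.\label{eq:out}
\end{align}
The \emph{rank} $\rk(c)$ of $c\in W$ is the least $i$ with $c\in W(E_i)$.
A \emph{descending strategy} is a memoryless strategy that plays an
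$E_{\rk(c)}$-safe move in each non-goal configuration $c\in W$, and is
undefined elsewhere. One is obtained by choosing such a move for each
$\sim$-class concerned, since ranks and safe moves depend only on the
class, and safe moves are enabled.

\begin{prop}\label{prop:win}
A state is winning if and only if all configurations over it belong to
$W$. Every descending strategy wins from every winning state, in at most
$n$ steps.
\end{prop}

\begin{proof}
Let $\lambda$ be descending. We show by induction on $\rk(c)$ that every
maximal consistent run from $c\in W$ meets a goal configuration within
$\rk(c)$ steps. We may assume that $c$ is not a goal configuration. Then
$\lambda$ plays an $E_{\rk(c)}$-safe move in $c$, and the run, being
maximal, has a first step. By~\eqref{eq:succ}, this step leads to some
$d\in T_{e_j}$ with $1\le j\le\rk(c)$. By~\eqref{eq:in}, $d\in W$ and
$\rk(d)<\rk(c)$. As $\lambda$ is memoryless, the rest of the run is
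maximal and consistent, and the induction hypothesis applies to it.

Conversely, suppose that some configuration over the state $s$ is outside
$W$, and let $\lambda$ be any strategy. Call a run \emph{bad} if it
starts over $s$, is consistent with $\lambda$, and avoids $W$. There is a
bad run of length $0$. Since $W$ contains all goal configurations, it
suffices to find a maximal bad run.

Let $\rho$ be a finite bad run, ending in $c$. If $\lambda(\rho)$ is
undefined, we are done. Otherwise let $m=\lambda(\rho)$. For $c'\sim c$,
let $\rho[c']$ be $\rho$ with its last configuration replaced by $c'$.
This is again a bad run, because the targets and $W$ are unions of
$\sim$-classes, and the states, labels and proper prefixes are unchanged.
By the definition of a strategy, $\lambda(\rho[c'])=m$, so $m$ is enabled
in every $c'\sim c$. But $c\notin W$, so $m$ is not $E_k$-safe in $c$.
Hence there are $c'\sim c$ and $e\in\Out(c',m)\setminus E_k$.
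By~\eqref{eq:out} there is $d\in T_e\setminus W$, and by~\eqref{eq:succ}
we can extend $\rho[c']$ by a step to $d$. This gives a longer bad run.

If this construction goes on forever, each position is modified at most
once. The runs therefore converge to an infinite bad run, which is
maximal.
\end{proof}

\begin{cor}\label{cor:dec}
If $\Th(\M)$ is decidable, then the list $e_1,\ldots,e_k$ and the set of
winning states can be computed with at most $n(n+1)/2$ calls to a
decision procedure for $\Th(\M)$. One more call decides whether a given
definable state is winning.
\end{cor}

\begin{proof}
By~\eqref{eq:W}, each test $T_e\subseteq W(E)$ is a first-order sentence.
When $i$ edges are listed, at most $n-i$ tests find the next edge or show
that there is none. By Proposition~\ref{prop:win}, the winning states
$(q,y)$ are defined by
\[
\forall (x,t)\in V_1\times V\ \bigl(\gamma_q(x,t)=y\ \Rightarrow\
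(q,x,t,y)\in W(E_k)\bigr),
\]
and the assertion that a definable state satisfies this formula is a
sentence.
\end{proof}

\begin{exa}
Over the real field, take locations $p,q,r$ with $\Goal=\{r\}$. Each has
the dynamics $\gamma(x,t)=xt$ for $x\in[1,2]$ and $t\ge0$, a clock with
uncertain rate. There are two edges, both with controllable action $a$
and reset $\{0\}$: an edge $f$ from $p$ to $q$ with guard $y\ge1$, and an
edge $e$ from $q$ to $r$ with guard $2\le y\le3$. The edge $e$ is listed
first. Under perfect observation, the move $(2/x,a)$ is $\{e\}$-safe in
$(q,x,0,0)$, so $f$ is listed next and $(p,0)$ is winning. Under partial
observation, a safe delay $\tau$ would need $2\le x\tau\le3$ for all
$x\in[1,2]$, which is impossible. The list stops at $e$, and $(p,0)$ is
not winning.
\end{exa}

\section{O-Minimal Games}\label{sec:omin}

It remains to choose the moves of a descending strategy definably.

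\subsection{O-Minimality}

\begin{defi}
The structure $\M$ is \emph{o-minimal} if the subsets of $M$ definable
with parameters are the finite unions of points and open intervals with
endpoints in $M\cup\{\pm\infty\}$. An \emph{o-minimal game} is an
$\M$-game with strong resets over an o-minimal $\M$.
\end{defi}

An o-minimal ordered group is abelian and divisible~\cite{PS86}. Being
ordered, it is torsion-free, so every $\beta\in M$ has a unique half
$\beta/2$.

\begin{lem}\label{lem:sel}
Let $\M$ be o-minimal, and let $D\subseteq M^+$ be nonempty and definable
with parameters. Put
\[
\alpha=\inf D,\qquad
\beta=\sup\{\varepsilon\in[0,1]\mid(\alpha,\alpha+\varepsilon)\subseteq D\},
\qquad \sel(D)=\alpha+\beta/2 .
\]
Then $\sel(D)\in D$. From a formula for a family $(D_z)_z$ of such sets,
one can write down a formula for the map $z\mapsto\sel(D_z)$.
\end{lem}

\begin{proof}
The set $D$ is nonempty and bounded below. The set defining $\beta$
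contains $0$ and is bounded above. Both are finite unions of points and
intervals, so $\alpha$ and $\beta$ exist in $M$. If $\beta>0$, then
$(\alpha,\alpha+\varepsilon)\subseteq D$ for some $\varepsilon>\beta/2$,
and so $\alpha+\beta/2\in D$. If $\beta=0$, then $\alpha$ is not the left
endpoint of one of the intervals composing $D$, so it is one of the
points composing $D$. Finally, infimum, supremum and halving are
expressed by fixed first-order formulas.
\end{proof}

\subsection{Synthesis of Winning Strategies}

\begin{thm}\label{thm:synth}
Under either observation framework, every o-minimal game has a definable
memoryless strategy that wins from all winning states. Formulas for it
can be computed from the game and the list $e_1,\ldots,e_k$.
\end{thm}

\begin{proof}
Fix an order on $\Sigma_c$. For $0\le i\le k$ and $a\in\Sigma_c$, let
\[
D_{i,a}(c)=\{\tau\in M^+\mid\Safe_{E_i,a}(c,\tau)\}.
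\]
In a non-goal configuration $c\in W$, take the lexicographically first
pair $(i,a)$ with $D_{i,a}(c)\ne\emptyset$, and play
$\bigl(\sel(D_{i,a}(c)),a\bigr)$. Then $i=\rk(c)$, and the move is
$E_i$-safe by Lemma~\ref{lem:sel}. It depends only on the sets
$D_{i,a}(c)$, hence only on the $\sim$-class of $c$. We have thus defined
a descending strategy, and Proposition~\ref{prop:win} applies. The
strategy is given by finitely many first-order cases, and
Lemma~\ref{lem:sel} provides a formula for the delay in each of them.
\end{proof}

\subsection{Decidability Result}

We obtain the main theorem of~\cite{BBC10}.

\begin{thm}\label{thm:main}
Let $\M$ be an o-minimal expansion of an ordered group whose theory is
decidable. For o-minimal games over $\M$, under perfect observation and
under partial observation, Problem~\ref{prob} can be solved
algorithmically. Moreover, one can compute the set of winning states and
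a single memoryless strategy that wins from all of them.
\end{thm}

\begin{proof}
Corollary~\ref{cor:dec} computes the list and the winning states, and
decides whether the given state is winning. Theorem~\ref{thm:synth} turns
the list into a strategy.
\end{proof}

\begin{rem}
In~\cite{BBC10}, the winning states are also described as the limit
$\pi^*(\Goal)$ of the iterates of a predecessor operator. This
description follows as well. For a set $X$ of states, let $\pi(X)$
consist of $X$ and the states $s$ with the following property: for each
$c$ over $s$, some move is enabled in every $c'\sim c$ and allows, from
these $c'$, only steps to configurations over $X$. By induction,
\eqref{eq:succ} and~\eqref{eq:in} show that a state whose configurations
all have rank at most $i$ belongs to $\pi^{i+1}(\Goal\times V_2)$.
By~\eqref{eq:succ} and~\eqref{eq:out}, the set of winning states is a
fixed point of the monotone operator $\pi$. So the iterates reach this
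set after at most $n+1$ rounds.

This $\pi$ is the operator of~\cite{BBC10}, read as the definition of a
winning strategy given there requires. In particular, an uncontrollable
action is a threat as soon as \emph{one} of its outcomes leaves $X$, and
under perfect observation \emph{every} trajectory through the state needs
a suitable move. The printed operators differ on these two quantifiers.
Our proofs use only the definition by strategies.
\end{rem}

\begin{rem}
The choice of delays cannot be avoided in Theorem~\ref{thm:synth}. Given
a definable set $D\subseteq M^p\times M^+$, take the dynamics
$\gamma(z,t)=(z,t)$ on $M^p\times M^+$, and a single controllable edge
with guard $D$ and nonempty reset from a location $q\notin\Goal$ to
$\Goal$. The state $(q,(z,0))$ is winning exactly when the fibre $D_z$ is
nonempty. A definable strategy that wins from all these states selects a
point in each nonempty fibre.
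\end{rem}

\section{Conclusion}

With strong resets, what can happen after a step depends only on the edge
that was taken. The attractor of a reachability game can therefore be
computed on the edges themselves, with one first-order test at a time.
This yields the decidability and synthesis results of~\cite{BBC10} for
o-minimal games, in both observation frameworks, without word encodings,
finite quotients or uniform finiteness.

\begin{thebibliography}{BBJLR08}

\bibitem[BBC06]{BBC06}
P.~Bouyer, T.~Brihaye and F.~Chevalier.
Control in o-minimal hybrid systems.
In \emph{Proc.\ LICS 2006}. IEEE Computer Society, 2006.

\bibitem[BBC09]{BBC09}
P.~Bouyer, T.~Brihaye and F.~Chevalier.
Weighted o-minimal hybrid systems.
\emph{Annals of Pure and Applied Logic} 161(3), 2009.

\bibitem[BBC10]{BBC10}
P.~Bouyer, T.~Brihaye and F.~Chevalier.
O-minimal hybrid reachability games.
\emph{Logical Methods in Computer Science} 6(1:1), 2010.
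arXiv:0911.4833.

\bibitem[BBJLR08]{BBJLR08}
P.~Bouyer, T.~Brihaye, M.~Jurdzi\'nski, R.~Lazi\'c and M.~Rutkowski.
Average-price and reachability-price games on hybrid automata with strong
resets. In \emph{Proc.\ FORMATS 2008}, LNCS 5215. Springer, 2008.

\bibitem[CPM05]{CPM05}
A.~Casagrande, C.~Piazza and B.~Mishra.
Semi-algebraic constant reset hybrid automata -- SACoRe.
In \emph{Proc.\ CDC-ECC 2005}. IEEE, 2005.

\bibitem[CPPM08]{CPPM08}
A.~Casagrande, C.~Piazza, A.~Policriti and B.~Mishra.
Inclusion dynamics hybrid automata.
\emph{Information and Computation} 206(12), 2008.

\bibitem[vdD98]{vdD98}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem[GTW02]{GTW02}
E.~Gr\"adel, W.~Thomas and T.~Wilke, editors.
\emph{Automata, Logics, and Infinite Games}. LNCS 2500. Springer, 2002.

\bibitem[JLR09]{JLR09}
M.~Jurdzi\'nski, R.~Lazi\'c and M.~Rutkowski.
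Average-price-per-reward games on hybrid automata with strong resets.
In \emph{Proc.\ VMCAI 2009}, LNCS 5403. Springer, 2009.

\bibitem[KPS86]{KPS86}
J.~F. Knight, A.~Pillay and C.~Steinhorn.
Definable sets in ordered structures~II.
\emph{Transactions of the AMS} 295(2), 1986.

\bibitem[LPS00]{LPS00}
G.~Lafferriere, G.~J. Pappas and S.~Sastry.
O-minimal hybrid systems.
\emph{Mathematics of Control, Signals, and Systems} 13(1):1--21, 2000.

\bibitem[PS86]{PS86}
A.~Pillay and C.~Steinhorn.
Definable sets in ordered structures~I.
\emph{Transactions of the AMS} 295(2), 1986.

\end{thebibliography}

\end{document}
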